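\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\ORconj}{\text{OR-conj}}
\newcommand{\NANDconj}{\text{NAND-conj}}
\newcommand{\IMconj}{\text{IM-conj}}
\newcommand{\Pin}{\Gamma_{\mathrm{pin}}}
\newcommand{\Prob}[1][d]{\#\mathrm{CSP}_{#1}(\Gamma\cup\Pin)}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\SAT}{\#\mathrm{SAT}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\APeq}{\equiv_{\mathrm{AP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Complexity of Approximating Boolean \#CSP\\ for Every Degree Bound Above Two}
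\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyer, Goldberg, Jalsenius and Richerby classified the complexity of
approximate counting for Boolean constraint languages with constants,
when each variable may occur up to $d\geq6$ times. We give a
classification for every $d\geq3$. Each such problem has an FPRAS, is
equivalent to counting independent sets in bipartite graphs, or is
equivalent to $\SAT$. The cases that were open concern monotone
constraints, and we show that one parameter governs them: the supremum
of the eigenvalues of certain covariance matrices. If it is finite,
the Glauber dynamics mixes in polynomial time on every instance. If it
exceeds an absolute constant, approximate counting is $\NP$-hard. For
$d=5$ we also make the classification syntactic. Unless $\NP=\RP$, a
monotone language then has an FPRAS exactly when each of its relations
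is defined by constants and pairwise disjoint clauses.
\end{abstract}

\section{Introduction}

An instance of a Boolean constraint satisfaction problem (CSP) consists
of variables taking the values 0 and 1, and constraints drawn from a
fixed finite set $\Gamma$ of relations. The counting problem asks for
the number of solutions. For example, the constraint ``not both $x$ and
$y$'' gives the problem of counting independent sets in a graph, and
``at most one of $x_1,\dots,x_k$'' gives that of counting matchings in a
hypergraph. The \emph{degree} of an instance is the largest number of
occurrences of a variable. We study $\Prob$, the counting problem for
instances of degree at most $d$ in which variables may also be
\emph{pinned} by the relations in $\Pin=\{\{0\},\{1\}\}$.

\subsection{Approximate counting}

With no bound on degrees, exact counting is $\#\mathbf P$-complete unless
every relation is affine \cite{CH}. Dyer, Goldberg and Jerrum \cite{DGJ}
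showed that approximating each non-affine problem is equivalent either
to $\BIS$, counting independent sets in bipartite graphs, or to $\SAT$.

Dyer, Goldberg, Jalsenius and Richerby \cite{DGJR} proved the
corresponding trichotomy for $\Prob$ with $d\geq6$. For
$d\in\{3,4,5\}$, they settled every language except those whose
relations are all conjunctions of pins and ORs or, dually, of pins and
NANDs. Galanis, Goldberg and Yang \cite{GGY} later dispensed with the
pins when $d$ is large enough in terms of $\Gamma$. They note that
degrees three to five remained unclassified.

\subsection{Small degree bounds}

At these degrees there are non-trivial approximation algorithms.
Independent sets can be counted approximately in graphs of degree five
\cite{Weitz}, but not in graphs of degree six unless $\NP=\RP$
\cite{Sly}. Liu and Lu \cite{LL} extended the algorithm to all monotone
CNF formulae of degree five. They also showed that a monotone relation
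with two overlapping clauses can be pinned to one of two ternary
relations, and gave algorithmic and hardness results for particular
constraints.

Sharp results of this kind rest on the uniqueness threshold of an
infinite tree, which is not known to locate the boundary for general
constraints. Song, Yin and Zhao \cite{SYZ} gave an algorithm for
weighted hypergraph matchings below the uniqueness threshold and proved
hardness above roughly twice that threshold. They showed that the tree
measures responsible for non-uniqueness cannot be realized by finite
hypergraphs, which obstructs the usual way of closing the gap. Several
unweighted problems lie in the gap, so it was not known that each of
our problems must be either approximable or hard.

\subsection{Our result}

Our main result, Theorem~\ref{thm:main}, classifies $\Prob$ for all
$\Gamma$ and all $d\geq3$. To each language left open in \cite{DGJR} we
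attach its \emph{susceptibility} $\chi_d(\Gamma)$, which measures how
strongly the variables having a spare occurrence can be correlated. If
it is finite, the problem has an FPRAS. Otherwise, the problem is
equivalent to $\SAT$. The proof uses no uniqueness condition and needs
no exception for problems lying exactly at a threshold. It follows
that, unless $\NP=\RP$, one of these problems has an FPRAS only if the
Glauber dynamics already provides one.

We also decide which alternative holds in many cases.
Theorem~\ref{thm:five} gives a syntactic classification for all
$d\geq5$. Its hard cases include matchings in hypergraphs of degree
three with edges of size at most five (repeated edges allowed), a
problem in the gap of \cite{SYZ}. For $d=4$, only a family of matroids
is not placed explicitly. We do not know whether finiteness of
$\chi_d(\Gamma)$ is decidable, so for $d=3,4$ our classification is
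complete but not known to be effective.

Several of our tools are borrowed. Covariance bounds as a route to
rapid mixing are due to Anari, Liu and Oveis Gharan \cite{ALO}. Our
mixing proof is a localization argument in the sense of Chen and Eldan
\cite{CE}. It uses the noisy observations underlying the field dynamics
\cite{CFYZ}, and integrates a bound of order $1/t$ much as Chen, Chen,
Yin and Zhang \cite{CCYZ} do at the uniqueness threshold. Moment
calculations on random bipartite graphs come from \cite{DFJ,MWW,GSV},
and reductions from maximum cut through two-phase gadgets from
\cite{Sly,SS}. Two steps are new. A covariance bound for the variables
with a spare occurrence is enough for mixing, and any one instance that
violates a fixed such bound can be amplified into a two-phase gadget.

\subsection{Organization}

Section~\ref{sec:prelim} defines the susceptibility and states the
results that we quote. Section~\ref{sec:rel} describes the relations of
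interest, and Section~\ref{sec:sim} shows how they simulate weights.
The algorithm is in Section~\ref{sec:alg} and the hardness proof in
Section~\ref{sec:hard}. Section~\ref{sec:examples} treats two specific
relations, and Section~\ref{sec:complexity} assembles the
classification.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm and $\KL$ is
relative entropy. A family of Boolean vectors is \emph{down-closed} if
it is closed under changing ones to zeroes.

As in \cite{DGJR}, $\ORconj$, $\NANDconj$ and $\IMconj$ are the classes
of relations defined by conjunctions of pins with, respectively, ORs,
NANDs and binary implications. A non-empty relation in either of the
first two classes has a unique \emph{normalized} formula. In it, each
clause has at least two variables, all distinct and unpinned, and no
clause is contained in another. An empty relation makes every instance
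using it unsatisfiable, so we ignore such relations. Exchanging 0 and 1
exchanges $\ORconj$ and $\NANDconj$. We make our definitions for
$\NANDconj$ and transfer them to $\ORconj$ by this exchange.

\subsection{Boolean constraint satisfaction problems}

Until Section~\ref{sec:complexity}, we assume that $d\geq3$ and that
$\Gamma\subseteq\NANDconj$ is not affine, so some normalized formula has
a clause.

A \emph{system} is a finite collection of variables and of constraints
$R(x_1,\dots,x_r)$, where $R\in\Gamma$ and each $x_i$ is a variable or a
constant, such that no variable occurs more than $d$ times and the
all-zero assignment is a solution. The solutions of a system are
down-closed. Substituting a partial assignment that extends to a
solution gives another system.

Counting solutions of systems is equivalent to $\Prob$. In one
direction, replace constants by fresh pinned variables. In the other,
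substitute the value of each variable that is pinned, explicitly or by
the formula of a relation. The result is unsatisfiable, which is then
evident, or is a system.

Let $I$ be a system and let $F$ be a set of variables that each occur
at most $d-1$ times. Let $\mu_{I,F}$ be the distribution on solutions
with
\[
  \mu_{I,F}(\sigma)\ \propto\ (2/3)^{\sum_{u\in F}\sigma_u}.
\]
The \emph{susceptibility} $\chi_d(\Gamma)\in[0,\infty]$ is the supremum,
over all $I$ and $F$, of the largest eigenvalue of the covariance matrix
of $(\sigma_u)_{u\in F}$ under $\mu_{I,F}$. The weight $2/3$ will pay for
attaching gadgets to the spare occurrences.

The \emph{Glauber dynamics} of a system with variable set $V$ repeatedly
chooses a random variable and resamples it given the others. For
$\sigma$ a uniformly random solution, write
$\En(f)=\sum_{v\in V}\E\Var(f\mid\sigma_{V\setminus v})$. We say that
$(\Gamma,d)$ \emph{mixes rapidly} if there is a polynomial $p$ with
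$\Var f\leq p(|V|)\,\En(f)$ for all systems and all $f$. The dynamics then
has polynomial mixing time. This gives an FPRAS by self-reduction
\cite{JVV}, since each variable is 0 with probability at least $\frac12$
and substituting 0 leaves a system.

\subsection{Approximation complexity}

An FPRAS estimates a count within a factor $e^{\pm\epsilon}$, with
probability at least $\frac34$, in time polynomial in the input size and
$1/\epsilon$. An FPTAS does so deterministically. We write $\APeq$ for
equivalence under the randomized approximation-preserving reductions of
\cite{DGGJ}. Every problem in $\#\mathbf P$ reduces to $\SAT$ in this
sense, and $\SAT$ has an FPRAS relative to an $\NP$ oracle
\cite{DGGJ,VV}. We use the following results.

\begin{theorem}[\cite{DGJR}]\label{thm:old}
Let $\Gamma$ be any Boolean constraint language and let $d\geq3$. If
$\Gamma$ is affine, then $\Prob\in\FP$. If it is not affine and
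$\Gamma\subseteq\IMconj$, then $\Prob\APeq\BIS$. If it is not affine and
is contained in none of $\IMconj$, $\ORconj$ and $\NANDconj$, then
$\Prob\APeq\SAT$.
\end{theorem}

\begin{theorem}[\cite{LL}]\label{thm:LL}
There is an FPTAS for counting the solutions of monotone CNF formulae in
which each variable lies in at most five clauses.
\end{theorem}

\begin{theorem}[\cite{SS}]\label{thm:SS}
Let $\Delta\geq3$ and $\lambda>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.
Unless $\NP=\RP$, there is no FPRAS for the sum of $\lambda^{|S|}$ over
the independent sets $S$ of a $\Delta$-regular graph.
\end{theorem}

\begin{theorem}[\cite{AK}]\label{thm:cut}
For some $\delta_0>0$, it is $\NP$-hard to estimate the size of a maximum
cut in an $n$-vertex cubic graph to within $\delta_0n$.
\end{theorem}

\subsection{Random permutations}

We need two standard facts. First, let $g$ be a function of $k$
independent uniform permutations of $\{1,\dots,N\}$ that changes by at
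most $L$ when one of them is composed with a transposition. Azuma's
inequality gives
\begin{equation}\label{eq:azuma}
  \E e^{s(g-\E g)}\leq e^{s^2L^2kN/2},\qquad
  \Pr(|g-\E g|>x)\leq2e^{-x^2/(2L^2kN)}.
\end{equation}
Second, let $w$ be a positive function on pairs of letters from a fixed
finite alphabet, and let $s,s'$ be words of length $N$ with empirical
distributions $\alpha,\beta$. For a uniform permutation $\pi$,
\begin{equation}\label{eq:types}
  \frac1N\log\E_\pi\prod_i w(s_i,s'_{\pi(i)})
  =\max_\rho\big\{\E_\rho\log w-\KL(\rho\,\|\,\alpha\otimes\beta)\big\}+o(1)
  \leq\log\E_{\alpha\otimes\beta}w+o(1),
\end{equation}
uniformly in the words, where $\rho$ ranges over the couplings of $\alpha$
and $\beta$. Indeed, by Stirling's formula, each of the polynomially many
possible empirical distributions $\rho$ of the pairs has probability
$\exp(-N\KL(\rho\,\|\,\alpha\otimes\beta)+O(\log N))$. The inequality is
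Jensen's.

\section{Classes of relations}
\label{sec:rel}

Say that $R$ \emph{yields} $R'$ if $R'$ is obtained by substituting
constants for some coordinates of $R$ and permuting the rest. Let $M_k$
be the $k$-ary relation ``at most one'', and let
\[
  P(x,y,z)=\neg(x\wedge y)\wedge\neg(x\wedge z).
\]
Up to complementation, $P$ and $M_3$ are the two ternary relations
isolated in \cite{LL}. Any relation with a clause yields $M_2$: keep two
variables of the clause, set its other variables to 1, and set all
remaining unpinned variables to 0.

Delete the pinned coordinates of $R\in\NANDconj$ and view its tuples as
sets. This gives a down-closed family whose minimal non-members are the
clauses. We call $R$ a \emph{matroid} if these sets are the independent
sets of a matroid, in which case the clauses are its circuits. A
\emph{cocircuit} is the complement of a hyperplane.

\begin{lemma}\label{lem:matroid}
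Let $R\in\NANDconj$.
\begin{enumerate}
\item If $R$ is not a matroid, it yields $P$.
\item If $R$ is a matroid with a cocircuit of size at least $k$, it
  yields $M_k$.
\item If $R$ is a matroid and two of its clauses meet, it has a cocircuit
  of size at least three.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-empty down-closed family that is not a matroid has members $A,B$
with $A\setminus B=\{x\}$ and $B\setminus A=\{y,z\}$ such that neither
$A+y$ nor $A+z$ is a member \cite[Theorem~39.1]{Sch}. Setting $A\cap B$
to 1 and everything outside $A\cup B$ to 0 gives $P$.

For the second part, keep $k$ elements of the cocircuit, set a basis of
the complementary hyperplane to 1, and set all other elements to 0.

For the third, let distinct circuits $C,C'$ share $e$, and choose
$f\in C\setminus C'$. Extend $C-e$ to a basis $B$. The complement of the
span of $B-f$ is a cocircuit containing $e$ and $f$. A circuit and a
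cocircuit cannot have exactly one common element, so this cocircuit
contains a second element of $C'$.
\end{proof}

\section{Simulating weights}
\label{sec:sim}

Since $\Gamma$ yields $M_2$ and $d\geq3$, we can use the independent sets
of graphs of maximum degree three as gadgets. For a rooted tree, let $q$
be the fraction of its independent sets that avoid the root. Joining the
root to a variable $z$ multiplies the weight of an assignment by a
constant times $q^{\sigma_z}$. The following covering argument is of a
type used, for example, in \cite{BGGS}.

\begin{lemma}\label{lem:trees}
Every point of $[\frac35,\frac34]$ is a limit of values $q$ of rooted
trees in which each vertex has at most two children.
\end{lemma}
\begin{proof}
Give the empty tree the value 1. A root with subtrees of values $q_1,q_2$
has value $1/(1+q_1q_2)$, so the values
$1,\frac12,\frac23,\frac35,\frac34,\frac45$ all occur. Let
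$A=[\frac35,\frac34]$. For $r=\frac12,\frac35,\frac34,\frac45,1$, the
intervals $rA$ together cover $[\frac13,\frac23]$. Hence every point of
$A$ is the image of a point of $A$ under one of the five maps
$q\mapsto1/(1+rq)$. These maps preserve $[\frac12,1]$ and contract it by a
factor at most $\frac49$. Take $k$ successive preimages of the given
point and replace the last by 1. This gives a tree whose value is within
$(\frac49)^k$ of the point.
\end{proof}

A \emph{weighted system} is a system with a set $T$ of \emph{terminals},
each occurring at most $d-2$ times. Each terminal $z$ has a real
\emph{field} $h_z$. There is also a loopless multigraph on $T$ of maximum
degree two, each edge of which has a \emph{strength} $J_{zz'}>0$. A
solution $\sigma$ has weight
\[
  2^{-\sum_{z\in T}\sigma_z}
  \exp\Big(\sum_{z\in T}h_z\sigma_z-\sum_{zz'}J_{zz'}\sigma_z\sigma_{z'}\Big).
\]
We write $W$ for the total weight. Dividing by $W$ gives the
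distribution of the weighted system.

\begin{lemma}\label{lem:sim}
There is an absolute constant $\eta_0>0$ with the following property. Fix
$\zeta>0$ and a finite subset of $[-\eta_0,\eta_0]$. Given a weighted
system with fields and strengths in this set, we can compute in
polynomial time an integer $C$ and a system, of linear size, whose number
of solutions is within a factor $e^{\pm\zeta|T|}$ of $CW$.
\end{lemma}
\begin{proof}
Let $\phi_z=2^{-1/2}e^{h_z/2}$. Each of two spare occurrences of $z$ will
supply a factor $\phi_z^{\sigma_z}$. If an occurrence is not needed for an
edge, use Lemma~\ref{lem:trees}. For an edge, we must approximate a
multiple of $\phi^s\phi'^{s'}e^{-Jss'}$, where $s,s'$ are the values of its
ends and $\phi,\phi'$ are their factors.

Join the ends by a path with $\ell+2$ internal vertices, where $\ell$ is
even. By hanging trees from these vertices we can, to any accuracy, give
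the first and last of them weights $a,a'\in[\frac35,\frac34]$ and the
other $\ell$ a common weight $b\in[0.7,0.75]$. Let $Z_{-1}=Z_0=1$ and
$Z_k=Z_{k-1}+bZ_{k-2}$, so $Z_k$ is the total weight of the independent
sets in a $k$-vertex path. Put
\[
  \alpha=\frac{Z_{\ell-1}}{Z_\ell},\qquad
  \kappa=1-\frac{Z_\ell Z_{\ell-2}}{Z_{\ell-1}^2}=\frac{b^\ell}{Z_{\ell-1}^2},
  \qquad A=a\alpha,\qquad A'=a'\alpha.
\]
For $(s,s')=(1,1),(0,1),(1,0),(0,0)$, the path contributes $Z_\ell$ times
\[
  1,\qquad 1+A,\qquad 1+A',\qquad(1+A)(1+A')-\kappa AA',
\]
respectively. We therefore need
\[
  1+A=e^J/\phi,\qquad 1+A'=e^J/\phi',\qquad
  \kappa=(1-e^{-J})(1+A)(1+A')/(AA').
\]
If $\eta_0$ is small, the required $A$ and $A'$ are close to $\sqrt2-1$,
and the required $\kappa$ is small and positive.

Let $x=(1+\sqrt{1+4b})/2$. As $\ell\to\infty$, we have $\alpha\to1/x$ and
$\kappa^{1/\ell}\to1-1/x$, uniformly in $b$. The second limit is strictly
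increasing in $b$. So, for large $\ell$, the intervals swept out by
$\kappa$ for lengths $\ell$ and $\ell+2$ overlap, and every sufficiently
small $\kappa>0$ is attained with $\ell$ large. Then $0.66<\alpha<0.68$,
so $a=A/\alpha$ and $a'=A'/\alpha$ lie in $[\frac35,\frac34]$.

Only finitely many gadgets are needed. Choose each to be accurate within
$e^{\pm\zeta/2}$, and let $C$ be the product of their contributions when
all terminals are 0.
\end{proof}

\section{Bounded susceptibility}
\label{sec:alg}

The susceptibility says nothing directly about variables that occur $d$
times. However, if we reveal all but one of the variables in a
constraint, the remaining variable gains a spare occurrence. We reveal a
random solution by steps of this kind and track the variance that is
left.

\begin{proposition}\label{prop:mix}
If $\chi=\chi_d(\Gamma)$ is finite, then $(\Gamma,d)$ mixes rapidly.
\end{proposition}
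\begin{proof}
Let $r$ be the largest arity in $\Gamma$. We begin with a local bound.
Under any $\mu_{I,F}$, if $|B|\leq r$, each possible value of $\sigma_B$
has probability at least
\[
  c_0=(2/3)^r\,2^{-r-dr^2}.
\]
To see this, note that each variable is 0 with probability at least
$\frac12$, whatever the values of the others. So $B$ and all variables
sharing a constraint with it are 0 with probability at least
$2^{-r-dr^2}$. In any such solution we can insert the desired value on
$B$, reducing the weight by a factor no smaller than $(2/3)^r$.

Fix a system and a function $f$ of its uniformly random solution
$\sigma$. A variable that shares no constraint with another is independent
of the rest. Since variance inequalities tensorize, we may assume that
there are no such variables.

\medskip\noindent\emph{Probes.}
Let $Y_u=\sigma_u\varepsilon_u$, where the $\varepsilon_u$ are Bernoulli
variables of mean $\frac13$, independent of each other and of $\sigma$. A
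\emph{probe} $e$ is a constraint together with one of its variables
$u(e)$, the \emph{target}. Writing $B(e)$ for the set of variables of the
constraint, the probe observes
\[
  O_e=\big(\sigma_{B(e)\setminus u(e)},\,Y_{u(e)}\big).
\]
There are $M$ probes, where $2\leq M\leq d|V|$. For a set $S$ of probes,
let $O_S=(O_e)_{e\in S}$, and for a random variable $X$ define
\[
  \Phi(S)=\E\Var(f\mid O_S),\qquad
  G(X\mid S)=\E\Var\big(\E[f\mid O_S,X]\ \big|\ O_S\big).
\]
Thus $\Phi(S)-\Phi(S+e)=G(O_e\mid S)$.

Condition on a value of $O_S$ and substitute all the revealed values,
including $\sigma_u=1$ when $Y_u=1$. Each remaining target $u$ has $Y_u=0$,
which weights it by $(2/3)^{\sigma_u}$. It is also the only variable left
in the constraint of its probe. That constraint either forces $u$ to be
0, in which case we substitute 0, or is vacuous and can be deleted. So
the conditional distribution has the form $\nu=\mu_{I,F}$, where $F$ is
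the set of targets still remaining.

Let $a_u=\Cov_\nu(f,\sigma_u)$ for $u\in F$. Then
\[
  \|a\|^2=\Cov_\nu\Big(f,\sum_u a_u\sigma_u\Big)\leq\sqrt{\chi\Var_\nu f}\,\|a\|,
\]
so $\|a\|^2\leq\chi\Var_\nu f$. If $\sigma_u$ is not constant, then
$\Var_\nu\sigma_u\geq c_0/2$ and
$\Var_\nu\E_\nu[f\mid\sigma_u]=a_u^2/\Var_\nu\sigma_u$. Each variable is the
target of at most $d$ probes. Averaging over $O_S$ gives
\begin{equation}\label{eq:boundary}
  \sum_{e\in S}G(\sigma_{u(e)}\mid S)\leq\frac{2d\chi}{c_0}\,\Phi(S).
\end{equation}

\medskip\noindent\emph{The effect of one probe.}
Let $B=B(e)$ and write $e'\sim e$ if $e'$ probes the same constraint. We
claim that
\begin{equation}\label{eq:local}
  G(O_e\mid S)\leq G(\sigma_B\mid S)
  \leq\frac{3r^2}{c_0}\sum_{e'\sim e}G(\sigma_{u(e')}\mid S+e').
\end{equation}
The first inequality holds because, given $O_S$ and $\sigma_B$, the
observation $O_e$ is independent of $\sigma$. For the second, condition on
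$O_S$ again and let $g(\tau)=\E_\nu[f\mid\sigma_B=\tau]$. Every possible
value of $\sigma_B$ is joined to the least one by at most $r$ single
changes. Hence, unless $g$ is constant, there are possible values
$\tau_0,\tau_1$, differing only in that some $u\in B$ is 0 in $\tau_0$ and 1
in $\tau_1$, with $\Var_\nu g\leq r^2(g(\tau_1)-g(\tau_0))^2$. Let
$e'\sim e$ have target $u$. The events $\{\sigma_B=\tau_i,\,Y_u=0\}$ have
conditional probabilities $p_i\geq\frac23c_0$, and $O_{e'}$ does not
distinguish them. Revealing $\sigma_u$ after $O_{e'}$ therefore reduces the
expected variance by at least
\[
  \frac{p_0p_1}{p_0+p_1}\,(g(\tau_1)-g(\tau_0))^2\geq\frac{c_0}{3r^2}\Var_\nu g.
\]
Averaging over $O_S$ proves \eqref{eq:local}.

\medskip\noindent\emph{Random sets of probes.}
Let $S$ contain each probe independently with probability $t$, and put
$\varphi(t)=\E_S\Phi(S)$. Since $G(O_e\mid S)=0$ for $e\in S$,
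differentiation followed by \eqref{eq:local} and \eqref{eq:boundary} gives
\begin{align*}
  -\varphi'(t)&=\frac1{1-t}\sum_e\E_SG(O_e\mid S)
  \leq\frac{3r^3}{c_0(1-t)}\sum_e\E_SG(\sigma_{u(e)}\mid S+e)\\
  &=\frac{3r^3}{c_0t(1-t)}\,\E_S\sum_{e\in S}G(\sigma_{u(e)}\mid S)
  \leq\frac{k\,\varphi(t)}{t(1-t)},
\end{align*}
where $k=\lceil6dr^3\chi/c_0^2\rceil$. So $\varphi(t)(t/(1-t))^k$ is
non-decreasing. At $t=1/M$, the set $S$ is empty with probability at least
$\frac14$. Taking $\epsilon=M^{-2k-1}/8$, we obtain
\[
  \varphi(1-\epsilon)\geq\tfrac14(\epsilon/M)^k\Var f.
\]

At $t=1-\epsilon$, more than $k$ probes are missing with probability at
most $(\epsilon M)^{k+1}=\frac18(\epsilon/M)^k$. If at most $k$ are missing,
then $O_S$ reveals $\sigma$ outside a set $U$ of at most $rk$ variables,
which depends only on $S$. Given $\sigma_{V\setminus U}$, the vector
$\sigma_U$ is uniform on a down-closed family. There are only finitely many
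such families on $rk$ points, and each is connected by single changes.
Hence $\Phi(S)\leq\E\Var(f\mid\sigma_{V\setminus U})\leq C\En(f)$, for a
constant $C$ depending only on $rk$. Therefore
\[
  \tfrac14(\epsilon/M)^k\Var f\leq\tfrac18(\epsilon/M)^k\Var f+C\En(f),
\]
so $\Var f\leq8C(M/\epsilon)^k\En(f)$, which is a polynomial bound.
\end{proof}

\section{Unbounded susceptibility}
\label{sec:hard}

Let $K_0\geq128$ be an absolute constant, large in terms of $\eta_0$, and
put $\chi_0=9K_0$. Throughout this section we assume only that
$\chi_d(\Gamma)>\chi_0$. We take one system that witnesses this and couple
many copies of it weakly, so that the result has two phases.

\subsection{Choosing the gadget}

For a weighted system with no edges, let $\mu_h$ be the distribution of
the terminal vector under fields $h\in\mathbb R^T$. Let $K(h)$ be the
largest eigenvalue of its covariance matrix. That matrix is the Hessian
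of $\log W$ as a function of $h$.

\begin{lemma}\label{lem:gadget}
There is a weighted system with no edges and with fields $h^*$ such that
$\mu_{h^*}$ has full support, $\|h^*\|_\infty\leq2/K_0$, the number
$K=K(h^*)$ is at least $K_0$, and
\begin{equation}\label{eq:stable}
  K(h)\leq2K\quad\text{whenever}\quad\|h-h^*\|_\infty\leq1/K.
\end{equation}
\end{lemma}
\begin{proof}
Choose $I$ and $F$ with an eigenvalue exceeding $9K_0$. For each $u\in F$,
add a terminal $z_u$ and the constraint $M_2(u,z_u)$. With zero fields,
summing out $z_u$ gives a factor $\frac32(\frac23)^{\sigma_u}$, so the old
variables have distribution $\mu_{I,F}$. Given these, $z_u$ has mean
$(1-\sigma_u)/3$. The law of total covariance shows that $K(0)>K_0$. The
support is full because the old variables can all be 0.

We now use the point-picking argument familiar from geometric analysis.
Start at $h=0$ and, while possible, move to a point $h'$ with
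$\|h'-h\|_\infty\leq1/K(h)$ and $K(h')>2K(h)$. The process stops because
$K(h)\leq|T|$, and its total displacement is at most
$\sum_{j\geq0}2^{-j}/K_0$.
\end{proof}

Fix this gadget. Write $\mu=\mu_{h^*}$, let $m$ be its mean, and put
$\eta=4/K$. Constants in asymptotic notation may now depend on the gadget.

\subsection{Coupling the copies}

Take $N$ left copies and $N$ right copies of the gadget, with terminal
vectors $X_i$ and $X'_i$. For each $u\in T$, choose an independent uniform
permutation $\pi_u$. Join terminal $u$ of left copy $i$ to terminal $u$ of
right copy $\pi_u(i)$ by the factor
\[
  w_u(s,s')=1-\eta(s-m_u)(s'-m_u).
\]
For $p,p'\in[0,1]$ and small $\theta>0$, the logarithm of
$1-\theta(s-p)(s'-p')$ on $\Bool^2$ is an affine function of $(s,s')$ minus
$Jss'$, where
\begin{equation}\label{eq:cross}
  1-e^{-J}=\frac{\theta}{(1+\theta p(1-p'))(1+\theta(1-p)p')}.
\end{equation}
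Up to a constant factor, we have thus built a weighted system with each
terminal on exactly one edge. Its fields and strengths come from a finite
set independent of $N$. They are bounded by an absolute constant times
$1/K_0$, and hence by $\eta_0/2$. We call this weighted system a
\emph{block}. Its normalized total weight is
\[
  Y_\pi=\E_{\mu^{\otimes2N}}\prod_{u,i}w_u(X_{i,u},X'_{\pi_u(i),u}).
\]
The \emph{profile} of an assignment is the pair of averages
$(\frac1N\sum_iX_i,\frac1N\sum_iX'_i)$.

\begin{lemma}\label{lem:lower}
There is $\gamma>0$ such that $Y_\pi\geq e^{\gamma N}$ with probability
tending to 1 as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $v$ be a unit eigenvector of the covariance matrix of $\mu$ with
eigenvalue $K$. For small $t\in(0,1/(2K))$, let $\nu=\mu_{h^*+tv}$ and
$\nu'=\mu_{h^*-tv}$ have means $p$ and $p'$. Then
\[
  x:=p-m=tKv+O(t^2),\qquad y:=p'-m=-tKv+O(t^2),
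\]
and both $\KL(\nu\|\mu)$ and $\KL(\nu'\|\mu)$ equal $Kt^2/2+O(t^3)$.

\medskip\noindent\emph{Recentring.}
The right-hand side of \eqref{eq:cross} is continuous, and strictly
increasing for $\theta\in[0,1]$. So, for small $t$, there is
$\theta_u\in(0,2\eta)$ such that
\[
  w'_u(s,s')=1-\theta_u(s-p_u)(s'-p'_u)
\]
has the same strength as $w_u$. Then $\log(w_u/w'_u)$ is affine. Let
$\psi_u$ be its value at $(p_u,p'_u)$.

Let $\mathcal A$ be the event that the profile is within $N^{-1/3}$ of
$(p,p')$, and put
\[
  Y'_\pi=\E_{\nu^{\otimes N}\otimes\nu'^{\otimes N}}
  \Big[\mathbf 1_{\mathcal A}\prod_{u,i}w'_u(X_{i,u},X'_{\pi_u(i),u})\Big].
\]
The functions $\log(\nu/\mu)$ and $\log(\nu'/\mu)$ are also affine, so
\begin{equation}\label{eq:recentre}
  Y_\pi\geq e^{N\Psi-o(N)}\,Y'_\pi,\qquad\text{where}\quad
  \Psi=\sum_u\psi_u-\KL(\nu\|\mu)-\KL(\nu'\|\mu).
\end{equation}

We show that $\Psi>0$. Let $\beta_u$ be the product of Bernoulli
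distributions with means $p_u,p'_u$, and let
$\tilde w_u=1-\eta(s-p_u)(s'-p'_u)\geq\frac12$. Both $\tilde w_u\beta_u$ and
$w'_u\beta_u$ are probability distributions with the same marginals as
$\beta_u$. Hence
\[
  \psi_u=\E_{\tilde w_u\beta_u}\log(w_u/\tilde w_u)
  +\KL(\tilde w_u\beta_u\,\|\,w'_u\beta_u)
  \geq\E_{\tilde w_u\beta_u}\log(w_u/\tilde w_u).
\]
Now $w_u=\tilde w_u-\eta L$, where $L=x_u(s'-m_u)+y_u(s-p_u)$. We have
$\E_{\beta_u}L=x_uy_u$ and $|L|\leq|x_u|+|y_u|$. Using
$\log(1+z)\geq z-z^2$ for $|z|\leq\frac12$ gives
$\psi_u\geq-\eta x_uy_u-4\eta^2(x_u^2+y_u^2)$. Therefore
\[
  \Psi\geq(\eta K^2-8\eta^2K^2-K)t^2+O(t^3)=(3K-128)t^2+O(t^3).
\]
Fix $t$ small enough that $\Psi>0$. It remains to show that
$Y'_\pi\geq e^{-o(N)}$ with probability tending to 1.

\medskip\noindent\emph{First moment.}
The coupling $\rho=w'_u\beta_u$ satisfies
$\E_\rho\log w'_u=\KL(\rho\|\beta_u)$. By \eqref{eq:types} and continuity,
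the average over $\pi$ of the product in $Y'_\pi$ is at least $e^{-o(N)}$
throughout $\mathcal A$. The event $\mathcal A$ has probability $1-o(1)$
under $\nu^{\otimes N}\otimes\nu'^{\otimes N}$, so
$\E_\pi Y'_\pi\geq e^{-o(N)}$.

\medskip\noindent\emph{Second moment.}
Take two independent assignments $(X,X')$ and $(\hat X,\hat X')$ from that
distribution. Define their overlap on the left by
\[
  q_u=\frac1N\sum_i(X_{i,u}-p_u)(\hat X_{i,u}-p_u),
\]
and define $q'$ similarly on the right. Apply the upper bound in
\eqref{eq:types} to the alphabet $\Bool^2$ and the product of two copies of
$w'_u$. When both assignments lie in $\mathcal A$, the expectation in that
bound is $1+\theta_u^2q_uq'_u+o(1)$. With $\theta=2\eta=8/K$, it follows that
\begin{equation}\label{eq:second}
  \E_\pi(Y'_\pi)^2\leq e^{o(N)}\,\E e^{N\theta^2\|q\|^2/2}\;
  \E e^{N\theta^2\|q'\|^2/2}.
\end{equation}

Suppose that $\|g\|_\infty\leq\theta^2$, and note that $\theta^2\leq1/(2K)$.
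Given $\hat X_1$, the sum $\sum_ug_u(X_{1,u}-p_u)(\hat X_{1,u}-p_u)$ is a
centred linear function of $X_1$, with coefficients bounded by the
$|g_u|$. Taylor's theorem and \eqref{eq:stable} bound the logarithm of its
exponential moment by $K\|g\|^2$. Thus $\E e^{Ng\cdot q}\leq e^{NK\|g\|^2}$.
For any possible value $q_0$ of $q$, take $g=\theta^2q_0$. Markov's
inequality and $K\theta^2\leq\frac12$ give
\[
  \Pr(q=q_0)\leq e^{-N(\theta^2-K\theta^4)\|q_0\|^2}\leq e^{-N\theta^2\|q_0\|^2/2}.
\]
There are polynomially many values $q_0$, and the same argument applies
to $q'$. So the right-hand side of \eqref{eq:second} is $e^{o(N)}$.

By the Paley--Zygmund inequality, $Y'_\pi\geq e^{-o(N)}$ with probability
at least $e^{-o(N)}$. A transposition changes $\log Y'_\pi$ by $O(1)$, so
\eqref{eq:azuma} forces $\E_\pi\log Y'_\pi\geq-o(N)$. A second use of
\eqref{eq:azuma} gives $\log Y'_\pi\geq-o(N)$ with probability tending to 1.
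By \eqref{eq:recentre}, we may take $\gamma=\Psi/2$.
\end{proof}

\begin{lemma}\label{lem:phases}
There are $u\in T$, numbers $0\leq a<b\leq1$, and a block for each of
infinitely many multiples $N$ of three, with the following property. Let
$\bar x=\frac1N\sum_iX_{i,u}$. For every $\delta>0$ there is $c_\delta>0$ such
that, under the distribution of the block and for large $N$,
\begin{gather*}
  \Pr(\bar x\notin[a-\delta,b+\delta])\leq e^{-c_\delta N},\\
  \Pr(|\bar x-a|<\delta)\geq e^{-o(N)},\qquad\Pr(|\bar x-b|<\delta)\geq e^{-o(N)}.
\end{gather*}
\end{lemma}
\begin{proof}
Let $Y_\pi(x,y)$ be the contribution of profile $(x,y)$ to $Y_\pi$. There
are polynomially many profiles, and all have positive contributions. By
\eqref{eq:types},
\[
  \E_\pi Y_\pi(x,y)\leq e^{-N\eta(x-m)\cdot(y-m)+o(N)}\leq e^{N\eta\|x-y\|^2/4+o(N)}.
\]
Also, $Y_\pi(x,y)$ and $Y_\pi(y,x)$ have the same distribution. By
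Lemma~\ref{lem:lower}, Markov's inequality and \eqref{eq:azuma}, for each
large $N$ we can fix $\pi$ so that $Y_\pi\geq e^{\gamma N}$ and, for all
profiles,
\begin{equation}\label{eq:profiles}
  Y_\pi(x,y)\leq e^{N\eta\|x-y\|^2/4+o(N)},\qquad
  |\log Y_\pi(x,y)-\log Y_\pi(y,x)|\leq N^{2/3}.
\end{equation}

Pass to a subsequence of the multiples of three along which
$\frac1N\log\Pr(\text{profile}\in Q)$ has a limit in $[-\infty,0]$ for every
open box $Q$ with rational corners. Let $\mathcal M$ be the set of points
such that the limit is 0 for every such box containing the point. This
set is compact. By compactness of the space of profiles, every closed set
disjoint from $\mathcal M$ has exponentially small probability. In
particular, $\mathcal M$ is not empty.

The first bound in \eqref{eq:profiles}, with $Y_\pi\geq e^{\gamma N}$, shows
that $\mathcal M$ contains no point $(x,x)$. The second shows that it is
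closed under $(x,y)\mapsto(y,x)$. Hence some coordinate $x_u$ is not
constant on $\mathcal M$. Let $a$ and $b$ be its minimum and maximum there.
\end{proof}

\subsection{The reduction}

\begin{proposition}\label{prop:hard}
If $\chi_d(\Gamma)>\chi_0$, then $\Prob\APeq\SAT$. Moreover, for some $c>0$,
it is $\NP$-hard under randomized reductions to approximate the number of
solutions of an instance with variable set $V$ within a factor $e^{c|V|}$.
\end{proposition}
\begin{proof}
Use the notation of Lemma~\ref{lem:phases}, and put $\bar c=(a+b)/2$ and
$\Delta=(b-a)/2$. Fix $\delta>0$ with $12\delta/\Delta^2<\delta_0$, then a
positive $\epsilon\leq\min\{\delta,c_\delta,\eta_0/2\}$, and then a block with
$N$ sufficiently large. None of these depends on the input.

Let $H$ be a cubic graph with $n$ vertices and maximum cut of size $k$.
Take one copy of the block for each vertex $v$, and let $\bar x_v$ be its
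value of $\bar x$. In each copy, order the $N$ left terminals labelled $u$
uniformly at random. Split the ordering into three runs of length $N/3$,
one for each edge at $v$. For each edge of $H$, pair the terminals of its
two runs in order, and give each pair the factor
$\exp(-\epsilon(s-\bar c)(s'-\bar c))$. Up to a known constant factor, this
is a weighted system to which Lemma~\ref{lem:sim} applies.

Let $\Xi$ be the sum of $(s-\bar c)(s'-\bar c)$ over the new pairs. For a
fixed assignment, its average over the orderings is
\[
  \bar\Xi=\frac N3\sum_{vw\in E(H)}(\bar x_v-\bar c)(\bar x_w-\bar c).
\]
Put $Q=\log\E e^{-\epsilon\Xi}$ and $\bar Q=\log\E e^{-\epsilon\bar\Xi}$, where
the expectations are over independent assignments to the $n$ blocks. The
logarithm of the total weight of our construction is $Q$ plus $n$ times a
constant.

By convexity, the mean of $Q$ over the orderings is at least $\bar Q$. A
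transposition changes $\Xi$ by at most 2. So, by \eqref{eq:azuma} and
Jensen's inequality, that mean is at most $\bar Q+2\epsilon^2Nn$. Applying
\eqref{eq:azuma} to $Q$ itself shows that, for large $N$, with probability
at least $\frac9{10}$,
\begin{equation}\label{eq:Q}
  |Q-\bar Q|\leq3\epsilon^2Nn.
\end{equation}

On $[a,b]^n$, the multilinear function $-\epsilon\bar\Xi$ is maximized at a
corner, where it takes the value
\[
  Q^*=\tfrac13\epsilon N\Delta^2(2k-3n/2).
\]
Changing one $\bar x_v$ by $z$ changes this function by at most
$\epsilon N|z|$. The lower bounds in Lemma~\ref{lem:phases} therefore give
$\bar Q\geq Q^*-\delta\epsilon Nn-n\cdot o(N)$. Its upper bound gives
\[
  \E e^{\epsilon N\operatorname{dist}(\bar x,[a,b])}
  \leq e^{\delta\epsilon N}+e^{(\epsilon-c_\delta)N}\leq2e^{\delta\epsilon N},
\]
so $\bar Q\leq Q^*+\delta\epsilon Nn+n\log2$. For large $N$, these bounds and
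\eqref{eq:Q} imply $|Q-Q^*|\leq5\delta\epsilon Nn$.

Now apply Lemma~\ref{lem:sim}, with $\zeta$ so small that its error is at
most a factor $e^{\delta\epsilon Nn}$. Store the logarithm of the weight of a
block to within $\delta\epsilon N$. We obtain an instance with $O(n)$
variables. Approximating its number of solutions within a factor
$e^{\delta\epsilon Nn}$ determines $Q^*$ to within $8\delta\epsilon Nn$, and
hence $k$ to within $12\delta n/\Delta^2$. This is $\NP$-hard by
Theorem~\ref{thm:cut}.

After amplification, an approximation oracle for $\Prob$ thus simulates an
$\NP$ oracle, and so can be used to approximate $\SAT$. The reverse
reduction holds for every problem in $\#\mathbf P$.
\end{proof}

\section{Two relations of unbounded susceptibility}
\label{sec:examples}

By Proposition~\ref{prop:mix}, any family of slowly mixing systems shows
that the susceptibility is infinite. We give such families for $M_3$ and
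$P$, using one construction with $(\lambda,D)=(2,5)$ or $(1,8)$.

A \emph{hub graph} is a bipartite multigraph with $n$ ordinary vertices
and $n/D$ hubs on each side. Each ordinary vertex has four edges to
ordinary vertices and one to a hub. Each hub has $D$ edges, all to ordinary
vertices. Weight an independent set by $\lambda$ for each hub it contains.
Let $Z$ be the total weight. Split it as $Z_++Z_0+Z_-$ according to whether
the set has more, equally many or fewer ordinary vertices on the left than
on the right.

Define
\[
  g_{\lambda,D}(\tau)=\tau\log(\lambda/\tau)+(D-1)(1-\tau)\log(1-\tau),\qquad
  e(\tau,\tau')=-(1-\tau-\tau')\log(1-\tau-\tau').
\]
The \emph{Bethe function} of the densities $\alpha_L,\alpha_R$ of occupied
hubs and $\beta_L,\beta_R$ of occupied ordinary vertices is
\begin{align*}
  B={}&\tfrac1D\big(g_{\lambda,D}(\alpha_L)+g_{\lambda,D}(\alpha_R)\big)
     +g_{1,5}(\beta_L)+g_{1,5}(\beta_R)\\
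     &+e(\alpha_L,\beta_R)+e(\alpha_R,\beta_L)+4e(\beta_L,\beta_R).
\end{align*}
Its domain consists of the non-negative densities for which the arguments
of each $e$ sum to at most 1. Let $B^*$ be its maximum, and let $B_0$ be its
maximum subject to $\beta_L=\beta_R$.

\begin{lemma}\label{lem:bethe}
For $(\lambda,D)=(2,5)$ and $(1,8)$, we have $B_0<B^*$.
\end{lemma}
\begin{proof}
Suppose not. When $\beta_L=\beta_R$, the variables $\alpha_L$ and $\alpha_R$
enter through separate, identical terms. So $B$ has a global maximum of
the form $(\alpha,\alpha,\beta,\beta)$. We cannot have $\alpha=1$: then
$\beta=0$, and reducing $\alpha$ by $s$ increases $B$ by
$\frac2Ds\log\frac1s+O(s)$. At any other boundary point of this form, all
singular terms are positive multiples of $-x\log x$, so the inward
derivative is $+\infty$. The maximum is therefore interior.

Put $\omega=1-\alpha-\beta$, $a=\alpha/\omega$, $b=\beta/(1-2\beta)$ and
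$c=\beta/\omega$. Setting the first derivatives to zero, and using the
identity $c/(1+a)=b/(1+b)$, gives
\begin{equation}\label{eq:fixed}
  c=(1+b)^{-4},\qquad a=\lambda(1+c)^{1-D},\qquad b(1+b)^3(1+a)=1.
\end{equation}
The second derivative of $B$ in direction $(x,-x,y,-y)$ is
$2(-Ax^2+2xy/\omega-Cy^2)$, where
\[
  A=\frac1{D\alpha}-\frac{D-1}{D(1-\alpha)}+\frac1\omega,\qquad
  C=\frac1\beta-\frac4{1-\beta}+\frac1\omega.
\]
At a maximum we must have $\omega^2AC\geq1$. Write $p_z=z/(1+z)$ and
$\rho=p_ap_c$. Then
\[
  \omega A=\frac{1+(D-1)\rho}{Dp_a},\qquad
  \omega C=\frac{(1-3p_b)(1-\rho)}{p_c(1+p_b)}+p_a,
\]
and so
\[
  1-\omega^2AC=\frac{(1-\rho)(\Lambda-1)}{D\rho(1+p_b)},\qquad
  \text{where}\quad\Lambda=3p_b+4(D-1)p_ap_bp_c.
\]
It suffices to show that $\Lambda>1$.

The first two equations of \eqref{eq:fixed} make $a$ an increasing function
of $b$. The left-hand side of the third is then an increasing function
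$\ell(b)$. For $(\lambda,D)=(2,5)$, we have $\ell(0.29)<0.986$ and
$\ell(0.3)>1.05$. Hence $0.29<b<0.3$, $c>0.35$ and $a>0.58$, giving
$\Lambda>1.016$. For $(1,8)$, we have $\ell(0.35)<0.998$ and
$\ell(0.351)>1.003$. Hence $0.35<b<0.351$, $c>0.3$ and $a>0.158$, giving
$\Lambda>1.006$.
\end{proof}

\begin{lemma}\label{lem:bottleneck}
For both choices of $(\lambda,D)$, there are arbitrarily large hub graphs
with $Z_0\leq e^{-\Omega(n)}\min\{Z_+,Z_-\}$.
\end{lemma}
\begin{proof}
Choose the three classes of edges by uniformly matching half-edges. In a
class of $M$ edges, with occupied densities $\tau$ and $\tau'$ at the two
ends, no edge has both ends occupied with probability
$\binom{M(1-\tau')}{M\tau}\big/\binom M{M\tau}$. By Stirling's formula, the
expected weight of the independent sets with given densities is
$e^{nB+o(n)}$. By Markov's inequality, there are hub graphs with
$Z\leq e^{nB^*+o(n)}$ and $Z_0\leq e^{nB_0+o(n)}$.

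Ruozzi \cite{Ruozzi} proved that the partition function of a product of
non-negative log-supermodular Boolean functions is at least its Bethe
approximation, evaluated at any locally consistent marginals. This applies
to weighted independent sets in bipartite graphs, after complementing one
side. Put $h=(B^*-B_0)/2$, and multiply the weights of the left and right
ordinary vertices by $e^h$ and $e^{-h}$. Ruozzi's bound says that the new
total weight is at least $\exp(n(B+h(\beta_L-\beta_R)))$ at every point of
the domain.

By Lemma~\ref{lem:bethe} and symmetry, $B$ has a maximizer with
$\beta_L-\beta_R=s>0$. The reweighting does not increase the contribution
of $Z_0+Z_-$, and it increases that of $Z_+$ by a factor at most $e^{hn}$.
So, for large $n$,
\[
  Z_+\geq e^{-hn}\big(e^{n(B^*+hs)}-Z\big)\geq e^{n(B^*-h)}=e^{n(B_0+h)}.
\]
The same argument applies to $Z_-$.
\end{proof}

\begin{proposition}\label{prop:examples}
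If a relation in $\Gamma$ yields $M_3$ and $d\geq5$, or yields $P$ and
$d\geq4$, then $\chi_d(\Gamma)=\infty$.
\end{proposition}
\begin{proof}
Represent each ordinary vertex of a hub graph by a variable. For $M_3$,
take $(\lambda,D)=(2,5)$ and represent each hub by two variables $x,x'$, a
device used in \cite{SYZ}. Impose $M_3(x,x',y)$ for each edge from that hub
to $y$, and $M_3(y,y',0)$ for each ordinary edge $yy'$. Every variable
occurs five times.

For $P$, take $(\lambda,D)=(1,8)$ and represent each hub by one variable
$x$. Pair its eight edges and impose $P(x,y,y')$ for each pair. Give the
ordinary edges an Eulerian orientation, and impose $P(y,y',y'')$ when the
two edges leaving $y$ end at $y'$ and $y''$. Every variable occurs four
times.

In both cases, the number of solutions representing an independent set is
its weight. Let $f$ be $1$, $0$ or $-1$ on the solutions counted by $Z_+$,
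$Z_0$ or $Z_-$. Then $\Var f\geq\min\{Z_+,Z_-\}/Z$. Changing one variable
cannot take $f$ from $1$ to $-1$, so $\En(f)=O(nZ_0/Z)$. By
Lemma~\ref{lem:bottleneck}, $(\Gamma,d)$ does not mix rapidly, and
Proposition~\ref{prop:mix} gives the result.
\end{proof}

\section{Complexity}
\label{sec:complexity}

We now allow $\Gamma$ to be any Boolean constraint language.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Boolean constraint language and let $d\geq3$. The first
applicable case below gives the complexity of $\Prob$.
\begin{itemize}
\item If $\Gamma$ is affine, the problem is in $\FP$.
\item If $\Gamma\subseteq\IMconj$, it is AP-equivalent to $\BIS$.
\item If $\Gamma\subseteq\ORconj$ or $\Gamma\subseteq\NANDconj$, and
  $\chi_d(\Gamma)<\infty$, it has an FPRAS.
\item In all other cases, it is AP-equivalent to $\SAT$, and so has no
  FPRAS unless $\NP=\RP$.
\end{itemize}
\end{theorem}
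\begin{proof}
Theorem~\ref{thm:old} covers every language except the non-affine subsets
of $\ORconj$ and $\NANDconj$. For these, exchange 0 and 1 if necessary and
apply Proposition~\ref{prop:mix} or Proposition~\ref{prop:hard}.
\end{proof}

\begin{corollary}\label{cor:glauber}
Suppose that $\NP\neq\RP$. For $d\geq3$ and non-affine
$\Gamma\subseteq\NANDconj$, the following are equivalent:
$\chi_d(\Gamma)\leq\chi_0$; $\chi_d(\Gamma)$ is finite; $(\Gamma,d)$ mixes
rapidly; $\Prob$ has an FPRAS.
\end{corollary}
\begin{proof}
Each statement implies the next, the middle step being
Proposition~\ref{prop:mix}. The last implies the first by
Proposition~\ref{prop:hard}.
\end{proof}

For $d\geq5$, the condition on $\chi_d(\Gamma)$ can be replaced by one that
is read off from the normalized formulae.

\begin{theorem}\label{thm:five}
Let $d\geq5$ and let $\Gamma$ be neither affine nor contained in $\IMconj$.
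Suppose that $d=5$, that $\Gamma\subseteq\ORconj$ or
$\Gamma\subseteq\NANDconj$, and that the normalized formula of each
relation has pairwise disjoint clauses. Then $\Prob$ has an FPTAS. In every
other case, it has no FPRAS unless $\NP=\RP$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:old}, we may assume that $\Gamma\subseteq\NANDconj$. If
$d\geq6$, use $M_2$ and Theorem~\ref{thm:SS} with $\Delta=6$ and $\lambda=1$,
as in \cite{DGJR}. Let $d=5$. If the clauses of each relation are disjoint,
replacing the constraints of a system by their clauses does not increase
its degree. Theorem~\ref{thm:LL} then applies, after complementation.
Otherwise, some relation yields $P$ or $M_3$ by Lemma~\ref{lem:matroid}, and
hardness follows from Propositions \ref{prop:examples} and~\ref{prop:hard}.
\end{proof}

\begin{proposition}\label{prop:four}
Let $\Gamma\subseteq\NANDconj$. If some relation in $\Gamma$ is not a
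matroid, or has a cocircuit of size at least four, then $\Prob[4]$ has no
FPRAS unless $\NP=\RP$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:matroid}, the relation yields $P$ or $M_4$. In the first
case, use Propositions \ref{prop:examples} and~\ref{prop:hard}. In the
second, follow \cite{SYZ}: represent each vertex of a 4-regular graph by
two variables, and each edge by an $M_4$ constraint on the four variables
at its ends. This counts independent sets with $\lambda=2>27/16$, so
Theorem~\ref{thm:SS} applies.
\end{proof}

Table~\ref{tab:summary} collects these results.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Degree & An FPRAS exists exactly when & Reference\\
\hline
$\geq6$ & never & \cite{DGJR,Sly}\\
$5$ & each relation has pairwise disjoint clauses & Theorem~\ref{thm:five}\\
$4$ & $\chi_4(\Gamma)<\infty$; this requires every relation to be
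  & Theorem~\ref{thm:main} and\\
  & a matroid with cocircuits of size at most three
  & Proposition~\ref{prop:four}\\
$3$ & $\chi_3(\Gamma)<\infty$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Approximability of $\Prob$ for non-affine
$\Gamma\subseteq\NANDconj$, assuming $\NP\neq\RP$.}
\label{tab:summary}
\end{table}

Unless $\NP=\RP$, every hard case in the table has a finite witness, namely
one system with a covariance eigenvalue exceeding $\chi_0$. We have no bound
on the size of the smallest witness, and leave open whether finiteness of
$\chi_d(\Gamma)$ is decidable. The simplest case at degree four that we
cannot evaluate is $\chi_4(\{M_3\})$. Degree two, where the gadgets of
Section~\ref{sec:sim} are unavailable, also remains open.

\end{document}
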